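\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,dsfont,a4wide,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathscr F}
\newcommand{\HH}{\mathscr H}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{{\bf P}_\Omega}
\newcommand{\QQ}{{\bf Q}_\Omega}
\newcommand{\1}{\mathds 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\rad}{\Psi_{\rm rad}}
\newcommand{\n}{|\hspace{-0.5mm}|\hspace{-0.5mm}|}

\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
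\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A tracer particle in a scalar field at all times]{Optimal time scales and an all-time approximation for a tracer particle coupled to a Bose scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a tracer particle coupled to a Bose scalar field of large propagation speed $\mu$, with the field initially in the vacuum. We determine, up to constant factors and on every time scale, the least possible error of an approximation in which the field stays in the vacuum. For massive fields this error is small uniformly in time. For the massless Nelson model it is small exactly when $\log t\ll\mu$, whereas the previously known range was $t\ll(\mu/\log\mu)^{1/2}$. We then add an explicit coherent state of soft radiation and prove that the resulting approximation holds in norm uniformly for all $t\in\R$. It yields a power law for the decay of the vacuum. The estimates for the Nelson model are uniform in the ultraviolet cutoff and hold for the renormalized model.
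\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

A particle in uniform motion does not radiate if it is slower than the waves of the field to which it is coupled. The main effect of the coupling is then a change of the dispersion relation, and one may hope to describe the system by a free particle and an empty field. For a massless field this picture competes with the infrared problem. A particle that starts without a boson cloud builds one up, and it emits infinitely many soft bosons in the process. We determine how long the description by an empty field survives in the weak coupling limit, and what replaces it afterwards.

We work with the model of C\'ardenas and Mitrouskas \cite{CM1}. Let $\F$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$, creation and annihilation operators $b_k^*,b_k$, and number operator $\N$. We write
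\[
\Phi(f)=b^*(f)+b(f),\qquad W(f)=e^{b^*(f)-b(f)} .
\]
On $\HH=L^2(\R^3,\dd X)\otimes\F$ the Hamiltonian is
\begin{equation}\label{H}
H=p^2+T+\mu^{1/2}\Phi(e^{-ik\cdot X}V),\qquad T=\mu\int\omega(k)b_k^*b_k\,\dd k,
\end{equation}
where $p=-i\nabla_X$, $\omega(k)=\sqrt{k^2+m^2}$ and $\mu\gg1$. The main example is the Nelson form factor
\begin{equation}\label{Nelson}
V(k)=\omega(k)^{-1/2}\,\1(|k|\le\Lambda).
\end{equation}
With the field momentum $P=\int k\,b_k^*b_k\,\dd k$, the restriction of $H$ to total momentum $q$ is
\[
H(q)=(q-P)^2+T+\mu^{1/2}\Phi(V),\qquad E(q):=\inf\operatorname{spec}H(q).
\]
We study $\Psi(t)=e^{-itH}\vp\otimes\Omega$ for $\vp$ with momenta below the threshold $\mu/2$ of Cherenkov radiation.

\subsection{Description of main results}
For this summary, let $V$ be given by \eqref{Nelson}.

\smallskip
\textit{The vacuum approximation.} In \cite{CM1} it is shown that $\Psi(t)\approx e^{-it(p^2-g(p))}\vp\otimes\Omega$, where $g$ solves a self-consistent equation. For $m=0$ this is proved for $|t|\ll(\mu/\log\mu)^{1/2}$. For $m>0$, higher-order generators reach any fixed power of $\mu$. Whether the massless approximation can be extended is left open there. Theorem \ref{thm:vac} gives for $m=0$ and $\tau\ge1$
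\[
\sup_{|t|\le\tau}\big\|\Psi(t)-e^{-itE(p)}\vp\otimes\Omega\big\|^2\ \asymp\ \min\Big\{1,\frac{\log(\mu\tau)}{\mu}\Big\},
\]
and it shows that no approximation with an empty field does better. The time scale is thus exponentially long in $\mu$. For $m>0$ there is no restriction on the time.

\smallskip
\textit{Massless fields at all times.} At times $t=e^{s\mu}$ the vacuum survives only with probability about $e^{-8\pi s}$. Theorem \ref{thm:all} covers this regime and all later times. It states that
\[
\Psi(t)(x)\approx\big(e^{-itE(p)}\vp\big)(x)\,W(F_{t,x})\Omega\qquad\text{for all }t\in\R,
\]
where $F_{t,x}$ is the classical field of a source that moves uniformly from $0$ to $x$ in time $t$. For localized $\vp$ the norm error is $O((\log\mu/\mu)^{1/2})$. This is the size of the error in \cite{CM1} without the term that grows with $t$.

\subsection{Discussion}
We do not expand the dynamics. For the vacuum approximation, we remove the coupling to bosons whose frequency is too low to be resolved in the given time. The remaining Hamiltonian has an exact eigenvector close to $\Omega$. The lower bound comes from the one-boson component of a time average of $\Psi(t)$.

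For later times we use Cook's method. This requires some regularity of the dressed one-particle states in the total momentum. We show that H\"older continuity in an averaged sense suffices, and we derive it from the convexity of $q^2-E(q)$ by a variational argument. This argument covers all subcritical momenta and does not involve the ultraviolet cutoff.

\smallskip
\textbf{Organization of the article.} Section \ref{sec:results} contains the results and a comparison with the literature. Section \ref{sec:fiber} collects estimates on the fiber Hamiltonians, and Section \ref{sec:vac} proves Theorem \ref{thm:vac}. Section \ref{sec:IR} treats the infrared limit of the ground states, and Section \ref{sec:all} proves Theorem \ref{thm:all}.

\section{Main results}\label{sec:results}

We fix $0<\ve<\frac12$ and $m_0\ge0$, and we allow any mass $m\in[0,m_0]$.

\begin{condition}\label{c1}
The initial state is $\vp\otimes\Omega$, where $\|\vp\|=1$ and $\vp=\1(|p|\le\ve\mu)\vp$.
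\end{condition}

\begin{condition}\label{c2}
One of the following holds.
\begin{enumerate}[label=\rm(\alph*)]
\item $V$ is a fixed non-zero real radial function with $V\in L^2$ and $|k|^{-1/2}V\in L^2$.
\item $V$ is given by \eqref{Nelson} with $1\le\Lambda\le\infty$.
\end{enumerate}
\end{condition}

Conditions \ref{c1} and \ref{c2}(a) are the hypotheses of \cite{CM1}.

\smallskip
\textit{Convention.} Constants $c,C>0$ depend only on $\ve$, $m_0$ and, in case (a), on $V$. In particular they do not depend on $\Lambda$ in case (b). All statements hold for $\mu$ larger than such a constant. We write $a\asymp b$ if $cb\le a\le Cb$. We set $\delta=\frac12-\ve$, $\PP=|\Omega\rangle\langle\Omega|$ and $\QQ=1-\PP$.

\smallskip
For $\sigma\ge0$ let $V_\sigma=V\1(\omega>\sigma)$, and let $H_\sigma(q)$ be the fiber Hamiltonian with form factor $V_\sigma$. It leaves invariant the Fock space $\F_\sigma\subset\F$ of the modes with $\omega>\sigma$. We denote by $E_\sigma(q)$ the bottom of its spectrum on $\F_\sigma$, so that $E_0=E$.

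The case $\Lambda=\infty$ is the renormalized model. There are constants $e_\Lambda$ such that $H+e_\Lambda$ and $H_\sigma(q)+e_\Lambda$ converge in the norm resolvent sense as $\Lambda\to\infty$; see \cite{Ne,Ca} and \cite[Section 2.2]{DH}. The ground state energies then converge, and the unitary groups converge strongly, uniformly on bounded time intervals. Our estimates are uniform in $\Lambda$ and insensitive to $e_\Lambda$, so they pass to the limit. We therefore assume $\Lambda<\infty$ in all proofs.

\subsection{The vacuum approximation}
The error on a time scale $\tau$ is measured by
\begin{equation}\label{Edef}
\E(\tau):=\frac1{\mu^{1/2}}\bigg(\int_{|k|\le\mu}\frac{|V(k)|^2\,\dd k}{(\omega(k)+(\mu\tau)^{-1})^2}\bigg)^{1/2}.
\end{equation}

\begin{theorem}\label{thm:vac}
Assume Conditions \ref{c1} and \ref{c2}. Let $\tau\ge1/\mu$ and $\sigma=(\mu\tau)^{-1}$. Then
\begin{equation}\label{main1}
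c\min\{1,\E(\tau)\}\le\sup_{|t|\le\tau}\|\QQ\Psi(t)\|\le\sup_{|t|\le\tau}\big\|\Psi(t)-e^{-itE_\sigma(p)}\vp\otimes\Omega\big\|\le C\E(\tau).
\end{equation}
Moreover, $0\le E_\sigma(q)-E(q)\le C\int_{\omega\le\sigma}|V|^2\omega^{-1}\dd k$ for $|q|\le\ve\mu$.
\end{theorem}

Since $\|\QQ\Psi(t)\|$ is the distance from $\Psi(t)$ to $L^2(\R^3)\otimes\Omega$, the lower bound applies to every approximation with an empty field. In the following two cases, one generator serves for all time scales.

\begin{corollary}\label{cor:rates}
Assume Condition \ref{c1}.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item In case {\rm(a)}, if $V/\omega\in L^2$, then
\[
\sup_{t\in\R}\big\|\Psi(t)-e^{-itE(p)}\vp\otimes\Omega\big\|\le C\mu^{-1/2}\|V/\omega\| .
\]
\item In case {\rm(b)}, for all $\tau\ge1/\mu$,
\[
\sup_{|t|\le\tau}\big\|\Psi(t)-e^{-itE(p)}\vp\otimes\Omega\big\|^2\asymp\min\bigg\{1,\ \frac1\mu\log\Big(2+\frac{\min\{\Lambda,\mu\}}{m+(\mu\tau)^{-1}}\Big)\bigg\}.
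\]
\end{enumerate}
\end{corollary}

We also find the exact range of validity of the generator used in \cite{CM1}. It is $p^2-g(p)$, where $g(q)>0$ solves
\begin{equation}\label{g}
g(q)=\int\frac{\mu|V(k)|^2\,\dd k}{\mu|k|-2q\cdot k+k^2+g(q)} .
\end{equation}

\begin{corollary}\label{cor:g}
Assume Condition \ref{c1}. Let $m=0$, and let $V$ be given by \eqref{Nelson} with fixed $1\le\Lambda<\infty$. Then for $\tau\ge1$, with constants that may depend on $\Lambda$,
\[
\sup_{|t|\le\tau}\big\|\Psi(t)-e^{-it(p^2-g(p))}\vp\otimes\Omega\big\|\asymp\min\bigg\{1,\ \Big(\frac{\log\mu}\mu\Big)^{1/2}+\tau\,\frac{\log\mu}\mu\bigg\}.
\]
\end{corollary}

\begin{remark}
\begin{enumerate}[leftmargin=*]
\item The bound of \cite[Theorem 2.2]{CM1} is $C\mu^{-1/2}(\n V\n_\mu+|t|\,\n V\n_\mu^2)$, with $\n V\n_\mu=\|V/(\omega+\mu^{-1})\|$. For $\tau\ge1$ we have $\E(\tau)\le\tau\mu^{-1/2}\n V\n_\mu$, so \eqref{main1} is at least as strong for every $V$.
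\item Corollary \ref{cor:rates}(i) covers all massive fields. It also covers the massless form factors $|k|^{-a}\1(|k|\le\Lambda)$ with $0\le a<\frac12$, which are treated in \cite[Theorem A.1]{CM1} for $|t|\ll\mu^{1-a}$. The bound stated there for these form factors omits a term $C\mu^{-1/2}$ that appears in its proof. By \eqref{main1}, this term is needed.
\end{enumerate}
\end{remark}

\subsection{Massless fields at all times}
In this subsection $m=0$ and $V$ is the Nelson form factor with $1\le\Lambda\le\infty$.

\begin{definition}
For $|x|<(1-\frac\delta2)\mu|t|$ let
\begin{equation}\label{F}
F_{t,x}(k):=\frac{\1(|k|\le1)}{\sqrt{\mu|k|}}\ \frac{e^{-i\mu|k|t}-e^{-ik\cdot x}}{|k|-k\cdot x/(\mu t)},
\end{equation}
and let $F_{t,x}:=0$ otherwise. We define $\rad(t)\in L^2(\R^3;\F)=\HH$ by
\[
\rad(t)(x):=\big(e^{-itE(p)}\vp\big)(x)\ W(F_{t,x})\Omega .
\]
\end{definition}

For $|k|\le1$, the function \eqref{F} is the value at $s=t$ of the solution of the classical field equation $i\partial_sF=\mu|k|F+\mu^{1/2}Ve^{-ik\cdot xs/t}$ with zero initial datum. The map $\vp\mapsto\rad(t)$ is an isometry.

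\begin{theorem}\label{thm:all}
Assume Condition \ref{c1}. For every $L\ge1$,
\begin{equation}\label{main2}
\sup_{t\in\R}\|\Psi(t)-\rad(t)\|\le C\Big(\frac{\log(\mu L)}\mu\Big)^{1/2}+2\|\1(|X|>L)\vp\| .
\end{equation}
\end{theorem}

\begin{corollary}[Decay of the vacuum]\label{cor:decay}
For all $t\in\R$, the quantity
\[
\Big|\,\|\PP\Psi(t)\|-\big\|(1+\mu|t|)^{-4\pi\mu/(\mu^2-4p^2)}\vp\big\|\,\Big|
\]
is bounded by the right side of \eqref{main2}. In particular, if $\vp$ does not depend on $\mu$ and $s>0$, then $\|\PP\Psi(e^{s\mu})\|^2\to e^{-8\pi s}$ as $\mu\to\infty$.
\end{corollary}

\begin{remark}
\begin{enumerate}[leftmargin=*]
\item Taking $L=\mu$ shows that the error tends to zero uniformly in time for every fixed $\vp$. If $\|X\vp\|$ is bounded by a power of $\mu$, the error is $O((\log\mu/\mu)^{1/2})$.
\item The factor $\log\mu$ cannot be removed from a bound that is uniform in $\Lambda$. For $\Lambda=\infty$ and $|t|\le1/\mu$ we have $\|F_{t,x}\|^2\le C/\mu$, while $\E(1/\mu)^2\asymp\log\mu/\mu$.
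\item The dependence on $L$ is needed because $\rad$ singles out the origin. Place a fixed wave packet at distance $L/2\ge\mu^2$ from the origin. For $|t|\le L^{1/2}/\mu$, Chebyshev's inequality shows that its part in the region $F_{t,x}\neq0$ has norm $O(L^{-1/2})$. But $\E(L^{1/2}/\mu)^2\asymp\log L/\mu$.
\item We do not obtain a translation invariant all-time approximation that is uniform over all $\vp$. We also do not treat several particles, or all times for form factors more singular than \eqref{Nelson}.
\end{enumerate}
\end{remark}

\subsection{Comparison with previous results}\

\smallskip\noindent
(1) The scaling \eqref{H} is due to Davies \cite{Da}, who treated times of order one. Hiroshima \cite{Hi} combined it with the removal of the cutoff. Growing times and quantitative bounds were obtained in \cite{CM1}. The sequel \cite{CM2} derives the Coulomb interaction of two particles from the renormalized model, for $|t|\ll\mu^{1/6}/\log\mu$. The function $E(p)$ appears as an effective dispersion relation for dressed states in slowly varying potentials in \cite{TS,BCFFS}.

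\smallskip\noindent
(2) The closest predecessors of Theorem \ref{thm:all} are the constructions of infraparticle scattering states by Fr\"ohlich \cite{Fr}, Pizzo \cite{Pi2}, and Beaud, Dybalski and Graf \cite{BDG}. The auxiliary vector $\Theta$ in Section \ref{sec:all} is a version of the vector in \cite{BDG} with an infrared cutoff. The rapid decay of its Cook integrand inside the light cone was also observed there. That work assumes small coupling, a fixed smooth ultraviolet cutoff and momenta below a third of the threshold, and it relies on bounds for second derivatives of the ground states. Here we follow the bare initial state with an explicit error, for all $\ve<\frac12$ and without cutoff. The use of $x/t$ in place of the velocity follows Yafaev's treatment of long-range scattering \cite{Ya}. The coherent radiation field goes back to Bloch and Nordsieck \cite{BN}.

\smallskip\noindent
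(3) Infrared cutoffs and pull-through bounds are used as in \cite{Fr}, and the induction over scales is due to Pizzo \cite{Pi1}. See \cite{BDP} for the model without ultraviolet cutoff. The Lipschitz bound in Lemma \ref{lem:E} is an argument of Loss, Miyao and Spohn \cite{LMS}. Hasler and Siebert \cite{HS} and Hasler, Hinrichs and Siebert \cite{HHS} used convexity and compactness to construct dressed states for almost every momentum. Proposition \ref{prop:IR} is a quantitative, averaged counterpart of their idea.

\section{The fiber Hamiltonians}\label{sec:fiber}

The goal of this section is to find eigenvectors of $H_\sigma(q)$ close to the vacuum. The unitary map
\[
(J\xi)(x)=(2\pi)^{-3/2}\int e^{i(q-P)\cdot x}\xi(q)\,\dd q
\]
from $L^2(\R^3;\F)$ to $\HH$ satisfies $J^*HJ=\int^\oplus H(q)\,\dd q$ and $J(\hat\vp\,\Omega)=\vp\otimes\Omega$. We work on the ball
\[
B=\{q:2|q|\le(1-\delta)\mu\}=\{q:|q|\le(\ve+\tfrac\delta2)\mu\}.
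\]
For a set $S$ of modes, $T_S$, $P_S$ and $\N_S$ denote the corresponding parts of $T$, $P$ and $\N$.

\subsection{Energy bounds}
For $0<\theta\le1$, expanding the squares gives
\begin{equation}\label{conv}
H_\sigma(q-k)=(1-\theta)H_\sigma(q)+\theta H_\sigma(q-k/\theta)+(1-\theta^{-1})k^2 .
\end{equation}

\begin{lemma}\label{lem:E}
Let $\sigma\ge0$. The function $q^2-E_\sigma(q)$ is convex, and for all $q,k\in\R^3$
\begin{gather}
E_\sigma(0)\le E_\sigma(q)\le E_\sigma(0)+q^2,\label{E0}\\
-2|q||k|\le E_\sigma(q-k)-E_\sigma(q)\le2|q||k|+2k^2.\label{Lip}
\end{gather}
For $q\in B$, the energy $E_\sigma(q)$ is nondecreasing in $\sigma$, and
\begin{gather}
H_\sigma(q-k)\ge E_\sigma(q)-(1-\delta)\mu|k|+\delta T_{\{\omega\le\sigma\}}\quad\text{on }\F,\label{soft}\\
0\le E_\sigma(q)-E(q)\le\delta^{-1}\int_{\omega\le\sigma}|V|^2\omega^{-1}\dd k.\label{Ediff}
\end{gather}
\end{lemma}

\begin{proof}
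Convexity holds because $H_\sigma(q)-q^2$ is affine in $q$. As $E_\sigma$ is even, it gives the upper bound in \eqref{E0}.

The lower bound in \eqref{E0} is Gross' inequality \cite{Gr}. In the Schr\"odinger representation of $\F_\sigma$, the operators $e^{-sT}$, $e^{ix\cdot P}$ and $e^{-s\Phi(V_\sigma)}$ preserve positivity, and $e^{-s(q-P)^2}$ is a Gaussian average of $e^{ix\cdot(q-P)}$. Trotter's formula gives $|\langle\xi,e^{-sH_\sigma(q)}\xi\rangle|\le\langle|\xi|,e^{-sH_\sigma(0)}|\xi|\rangle$, and hence $E_\sigma(q)\ge E_\sigma(0)$.

By \eqref{E0}, $E_\sigma(q')\ge E_\sigma(q)-q^2$ for all $q'$. This is the lower bound in \eqref{Lip} when $|k|\ge|q|$. For $0<|k|<|q|$, insert it into \eqref{conv} with $\theta=|k|/|q|$. The upper bound then follows from $E_\sigma(q-k)+E_\sigma(q+k)\le2E_\sigma(q)+2k^2$.

Let $S=\{\omega\le\sigma\}$ and write $\F=\F_\sigma\otimes\F_S$. In this representation $H_\sigma(q-k)$ acts as $H_\sigma(q-k-P_S)|_{\F_\sigma}+T_S$. So \eqref{soft} follows from \eqref{Lip} and $\mu|P_S|\le T_S$. Trial states in $\F_\sigma$ give the monotonicity in $\sigma$. Finally, \eqref{Ediff} follows from \eqref{soft} with $k=0$ and the bound $\delta T_S+\mu^{1/2}\Phi(V\1_S)\ge-\delta^{-1}\|\omega^{-1/2}V\1_S\|^2$.
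\end{proof}

In particular, for $q\in B$ the number $E_\sigma(q)$ is also the bottom of the spectrum on $\F$, and
\begin{equation}\label{Ak}
A_k:=H_\sigma(q-k)+\mu\omega(k)-E_\sigma(q)\ge\delta\mu\,\omega(k).
\end{equation}
The next lemma controls large $k$ uniformly in the cutoff.

\begin{lemma}\label{lem:UV}
For $0\le\sigma\le1$, $q\in B$ and $\xi\in\F$,
\begin{equation}\label{UV}
\mu\int_{|k|>\mu}|V(k)|^2\|A_k^{-1}\xi\|^2\dd k\le C\mu^{-1}\|\xi\|^2.
\end{equation}
In case {\rm(b)}, we also have $|\nabla E(q)-2q|\le C\mu^{1/2}$ for almost every $q\in B$.
\end{lemma}

\begin{proof}
In case (a), \eqref{UV} follows from \eqref{Ak}. In case (b) we use the Gross transformation $U=W(\beta)$, with $\beta=-\mu^{1/2}V\1(|k|>\mu)/(\mu\omega+k^2)$. Let $H^0(q)=(q-P)^2+T$. For all $q\in\R^3$, with a number $e$ that does not depend on $q$,
\begin{align*}
U^*H_\sigma(q)U={}&e+H^0(q)+\mu^{1/2}\Phi\big(V_\sigma\1(|k|\le\mu)\big)+2b^*(k\beta)\cdot b(k\beta)\\
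&+\big(b(k\beta)\cdot b(k\beta)-2(q-P)\cdot b(k\beta)+\text{h.c.}\big).
\end{align*}
The standard bound $\|b(f)\xi\|\le\|(\mu\omega)^{-1/2}f\|\|T^{1/2}\xi\|$ gives
\[
\|b(k\beta)\xi\|\le C\mu^{-1/2}\|T^{1/2}\xi\|,\qquad\mu^{1/2}\|b(V_\sigma\1(|k|\le\mu))\xi\|\le C\mu^{1/2}\|T^{1/2}\xi\|.
\]
For $f$ supported in $S=\{|k|>\mu\}$, Nelson's estimate \cite{Ne}, \cite[Section 3.2]{CM2} reads
\[
|\langle\xi,b(f)b(f)\xi\rangle|\le C\mu^{-1/2}\||k|^{-1/4}f\|^2\,\|(\N_S+1)^{1/2}\xi\|\,\|T^{1/2}\xi\| .
\]
Here $\N_S\le\mu^{-2}T$ and $\||k|^{-1/4}k\beta\|^2\le C\mu^{1/2}$. Together these bounds give
\begin{equation}\label{Gross}
\pm\big(U^*H_\sigma(q)U-e-H^0(q)\big)\le C\mu^{-1/2}\big(H^0(q)+\mu^2\big).
\end{equation}
For $|q|\le\mu/2$ we have $\inf\operatorname{spec}H^0(q)=q^2$, so $|E_\sigma(q)-e-q^2|\le C\mu^{3/2}$. The gradient bound follows from this by convexity.

For $q\in B$, \eqref{Gross} also gives $A_k\ge\frac12U(q-k-P)^2U^*-C\mu^2$. If $|k|>\mu$, a convex combination with \eqref{Ak} yields $A_k\ge c\,U((q-k-P)^2+\mu^2)U^*$. Now use $\|A_k^{-1}\xi\|^2\le(\delta\mu|k|)^{-1}\langle\xi,A_k^{-1}\xi\rangle$. The left side of \eqref{UV} is then at most
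\[
C\|\xi\|^2\sup_{y\in\R^3}\int\frac{\dd k}{k^2((k-y)^2+\mu^2)} .
\]
By rearrangement, the supremum is attained at $y=0$, where it equals $2\pi^2/\mu$.
\end{proof}

\subsection{An eigenvector close to the vacuum}
The function $\E$ is continuous and increasing, and
\begin{equation}\label{Esmall}
c\mu^{-1}\le\E(1/\mu)^2\le C\mu^{-1}\log\mu .
\end{equation}

\begin{lemma}\label{lem:gs}
There is a constant $c_0>0$ with the following property. If $\sigma=(\mu\tau)^{-1}\le1$, $\E(\tau)\le c_0$ and $q\in B$, then there is a unit vector $\psi_\sigma(q)\in\F_\sigma$ with
\[
H_\sigma(q)\psi_\sigma(q)=E_\sigma(q)\psi_\sigma(q),\qquad\|\psi_\sigma(q)-\Omega\|\le C\E(\tau).
\]
\end{lemma}

\begin{proof}
We work on $\F_\sigma$. For $0\le s\le1$ let $\Pi_s$ be the spectral projection of $H_\sigma(q)-E_\sigma(q)$ for $[0,s]$. For $s>0$ choose a unit vector $\xi$ in its range, and put $\xi'=(H_\sigma(q)-E_\sigma(q))\xi$. The pull-through formula
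\begin{equation}\label{pull}
b_kH_\sigma(q)=\big(H_\sigma(q-k)+\mu\omega(k)\big)b_k+\mu^{1/2}V_\sigma(k)
\end{equation}
gives $b_k\xi=A_k^{-1}(b_k\xi'-\mu^{1/2}V_\sigma(k)\xi)$. We take the $L^2$ norm over $\omega(k)>\sigma$, where $2\omega\ge\omega+\sigma$. By \eqref{Ak}, \eqref{UV} and \eqref{Esmall},
\[
\|\N^{1/2}\xi\|\le C\E(\tau)+(\delta\mu\sigma)^{-1}\|\N^{1/2}\xi'\| .
\]
On $\F_\sigma$, the operator $\N\le T/(\mu\sigma)$ is form bounded relative to $H_\sigma(q)$. So the last term tends to zero with $s$, at fixed values of the other parameters. Since $\|\Pi_s\Omega\|^2\ge|\langle\Omega,\xi\rangle|^2\ge1-\|\N^{1/2}\xi\|^2$, the limit $s\to0$ gives $\|\Pi_0\Omega\|^2\ge1-C\E(\tau)^2$. Take $\psi_\sigma(q)=\Pi_0\Omega/\|\Pi_0\Omega\|$.
\end{proof}

\section{Effective dynamics in the vacuum sector}\label{sec:vac}

In this section we prove Theorem \ref{thm:vac} and its two corollaries. We abbreviate $\E=\E(\tau)$ and $z=1/\tau=\mu\sigma$. Since $\omega+\sigma\le2\sigma$ on the support of $V-V_\sigma$,
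\begin{equation}\label{softnorm}
\mu^{1/2}\|V-V_\sigma\|\le2z\E .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:vac}]
The bound on $E_\sigma-E$ is \eqref{Ediff}, and the middle inequality in \eqref{main1} is obvious.

\smallskip
\textit{The upper bound.} We may assume $\E\le c_0$. Let $q\in B$. Since $\psi_\sigma(q)\in\F_\sigma$, the vector
\[
(H(q)-E_\sigma(q))\psi_\sigma(q)=\mu^{1/2}b^*(V-V_\sigma)\psi_\sigma(q)
\]
has norm $\mu^{1/2}\|V-V_\sigma\|$. Duhamel's formula, Lemma \ref{lem:gs} and \eqref{softnorm} give
\begin{equation}\label{fiberup}
\big\|e^{-it(H(q)-E_\sigma(q))}\Omega-\Omega\big\|\le C\E\,(1+z|t|).
\end{equation}
It remains to square this and integrate against $|\hat\vp(q)|^2\dd q$.

\smallskip
\textit{The lower bound.} It suffices to treat $\E\le c_1$, for a small constant $c_1\le c_0$. Otherwise, by \eqref{Esmall}, we can decrease $\tau$ until $\E=c_1$. Fix $|q|\le\ve\mu$ and consider
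\[
\xi=z\int_0^\infty e^{-zt}e^{-it(H(q)-E_\sigma(q))}\Omega\,\dd t=-iz\big(H(q)-E_\sigma(q)-iz\big)^{-1}\Omega .
\]
By \eqref{fiberup}, $\|\xi-\Omega\|\le C\E$. The pull-through formula for $H(q)$ gives
\[
\langle\Omega,b_k\xi\rangle=-\mu^{1/2}V(k)\langle R_k\Omega,\xi\rangle,\qquad R_k=\big(H(q-k)+\mu\omega(k)-E_\sigma(q)+iz\big)^{-1}.
\]
Let $|k|\le\delta\mu/2$, so that $q-k\in B$. We compare $R_k$ with $R_k'=(A_k+iz)^{-1}$, whose norm is at most $C/(\mu\omega+z)$ by \eqref{Ak}. Since $R'_k\Omega\in\F_\sigma$, the resolvent identity and \eqref{softnorm} give
\[
\|(R_k-R_k')\Omega\|\le z^{-1}\mu^{1/2}\|V-V_\sigma\|\,\|R_k'\Omega\|\le\frac{C\E}{\mu\omega+z}.
\]
Next, $\psi_\sigma(q-k)$ is an eigenvector of $A_k$. Its eigenvalue $d$ satisfies $d\asymp\mu\omega(k)$ by \eqref{Lip}. Hence Lemma \ref{lem:gs} gives $\|R_k'\Omega-(d+iz)^{-1}\Omega\|\le C\E/(\mu\omega+z)$. For small $c_1$ we conclude that $|\langle R_k\Omega,\xi\rangle|\ge c/(\mu\omega+z)$, and so
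\[
\|\QQ\xi\|^2\ge\int|\langle\Omega,b_k\xi\rangle|^2\dd k\ge\frac c\mu\int_{|k|\le\delta\mu/2}\frac{|V|^2\,\dd k}{(\omega+\sigma)^2}\ge c\E^2 .
\]
The last step holds because the integral over $|k|\le\delta\mu/2$ is at least a constant, while the integral over $\delta\mu/2<|k|\le\mu$ is at most a constant.

Put $a_q(t)=\|\QQ e^{-itH(q)}\Omega\|$. We have shown that $c\E\le z\int_0^\infty e^{-zt}a_q(t)\,\dd t$. Splitting $e^{-isH(q)}\Omega$ with $\PP+\QQ$ shows that $a_q(t+s)\le a_q(t)+a_q(s)$. Finally, $\|\QQ\Psi(t)\|$ is the norm of $a_q(t)$ in $L^2(|\hat\vp|^2\dd q)$. Minkowski's inequality therefore yields
\[
c\E\le z\int_0^\infty e^{-zt}(1+zt)\,\dd t\ \sup_{0\le s\le\tau}\|\QQ\Psi(s)\|=2\sup_{0\le s\le\tau}\|\QQ\Psi(s)\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
For (i), fix $t$ and let $\tau\to\infty$ in Theorem \ref{thm:vac}. For (ii), an elementary integration gives $\mu\E^2\asymp\log(2+\min\{\Lambda,\mu\}/(m+\sigma))$. Moreover $\tau(E_\sigma-E)\le C\tau\sigma=C/\mu\le C\E$, so we may replace $E_\sigma$ by $E$.
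\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:g}]
Let $|q|\le\ve\mu$. Put $D(k)=\mu|k|-2q\cdot k\asymp\mu|k|$ and $g_*=\mu\int|V|^2/D$. Then
\[
H(q)-q^2=P^2+\dd\Gamma(D)+\mu^{1/2}\Phi(V)\ge-g_* .
\]
In the trial state $W(f)\Omega$ with $f=-\mu^{1/2}V_\sigma/D$, the expectation of $P^2$ is $\|kf\|^2+|\int kf^2|^2\le C/\mu$. The expectation of the other two terms tends to $-g_*$ as $\sigma\to0$. Hence $E(q)=q^2-g_*+O(1/\mu)$.

By \cite[Lemma 5.1]{CM1}, we have $g(q)\asymp1$. Thus \eqref{g} gives
\[
g_*-g(q)=\int\frac{\mu|V|^2(k^2+g(q))}{D\,(D+k^2+g(q))}\,\dd k\asymp\frac1\mu\int_{|k|\le\Lambda}\frac{\dd k}{k^2(|k|+\mu^{-1})}\asymp\frac{\log\mu}\mu .
\]
So $q^2-g(q)-E(q)\asymp\log\mu/\mu$. For $|t|\le\tau\le c\mu/\log\mu$, it follows that
\[
\big\|(e^{-itE(p)}-e^{-it(p^2-g(p))})\vp\big\|\asymp|t|\log\mu/\mu .
\]
For these $\tau$, the claim now follows from the triangle inequality, Corollary \ref{cor:rates}(ii) and the lower bound in \eqref{main1}. For larger $\tau$ it follows by monotonicity.
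\end{proof}

\section{Analysis of the infrared limit}\label{sec:IR}

From now on $m=0$ and $V$ is given by \eqref{Nelson}. Positive infrared cutoffs $\sigma$ are integer powers of $2$. We write $a\lesssim b$ if $a\le C\mu^Cb$. The goal of this section is Proposition \ref{prop:IR}, which controls the ground states as $\sigma\to0$ once their boson cloud has been removed.

\subsection{Ground states for all cutoffs}

\begin{lemma}\label{lem:gap}
For $q\in B$ and every $\sigma\in2^{\mathbb Z}$, the operator $H_\sigma(q)$ on $\F_\sigma$ has a normalized ground state $\psi_\sigma(q)$. With $Q_\sigma(q)=1-|\psi_\sigma(q)\rangle\langle\psi_\sigma(q)|$,
\begin{equation}\label{gap}
H_\sigma(q)\ge E_\sigma(q)+\tfrac12\delta\mu\sigma\,Q_\sigma(q)\quad\text{on }\F_\sigma .
\end{equation}
Moreover,
\begin{equation}\label{bk}
\|b_{k_1}\cdots b_{k_n}\psi_\sigma(q)\|\le\prod_{j=1}^n\frac{V_\sigma(k_j)}{\delta\mu^{1/2}|k_j|}.
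\end{equation}
\end{lemma}

\begin{proof}
For $\sigma\ge\Lambda$ we have $H_\sigma(q)\ge q^2+\delta T$, and \eqref{gap} holds with $\psi_\sigma=\Omega$. Assume \eqref{gap} for some $\sigma$, and let $S=\{\sigma/2<|k|\le\sigma\}$. The operator $H_\sigma(q)$ commutes with $\N_S$, and by \eqref{soft} it is at least $E_\sigma(q)+\delta T_S$. Hence \eqref{gap} also holds on $\F_{\sigma/2}$. Since $\mu^{1/2}\Phi(V\1_S)\ge-\frac\delta4T_S-8\pi\sigma/\delta$, we get on this space
\[
H_{\sigma/2}(q)-E_\sigma(q)\ge\tfrac34\big(H_\sigma(q)-E_\sigma(q)\big)-8\pi\sigma/\delta\ge\tfrac38\delta\mu\sigma\,Q_\sigma(q)-8\pi\sigma/\delta .
\]
For $\mu\ge64\pi/\delta^2$, the second min-max value of $H_{\sigma/2}(q)$ is thus at least $E_\sigma(q)+\frac14\delta\mu\sigma$. As $E_{\sigma/2}(q)\le E_\sigma(q)$, this proves \eqref{gap} for $\sigma/2$.

Iterating \eqref{pull} gives
\[
\Big(H_\sigma\big(q-\textstyle\sum_jk_j\big)+\mu\sum_j|k_j|-E_\sigma(q)\Big)\prod_jb_{k_j}\psi_\sigma=-\mu^{1/2}\sum_jV_\sigma(k_j)\prod_{i\ne j}b_{k_i}\psi_\sigma .
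\]
By \eqref{soft}, the operator in brackets is at least $\delta\mu\sum_j|k_j|$. So \eqref{bk} follows by induction on $n$.
\end{proof}

Since $V\ge0$, replacing the $n$-boson components $\psi^{(n)}$ of a vector by $(-1)^n|\psi^{(n)}|$ does not increase its energy. We may therefore choose $\psi_\sigma(q)$ in the cone $\{(-1)^\N\psi\ge0\}$. It then agrees with the vector of Lemma \ref{lem:gs} whenever that lemma applies. Unit vectors in this cone have non-negative inner products, so they satisfy
\begin{equation}\label{cone}
\|\psi-\psi'\|^2\le2\big(1-\langle\psi,\psi'\rangle^2\big).
\end{equation}

By \eqref{gap}, $E_\sigma$ is differentiable on $B$ for $\sigma>0$. By convexity, $E$ is differentiable almost everywhere. We put
\[
v_\sigma=\mu^{-1}\nabla E_\sigma,\qquad v=v_0=\mu^{-1}\nabla E .
\]
By \eqref{Lip}, $|v_\sigma|\le1-\delta$ on $B$. Fix an even function $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. For $|w|\le1-\frac\delta2$ and $\sigma\le\frac12$ define
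\[
f_w(k)=-\frac{\chi(|k|)}{\sqrt{\mu|k|}\,(|k|-w\cdot k)},\qquad f_w^\sigma=f_w\1(|k|>\sigma),\qquad\phi_\sigma(q)=W(-f^\sigma_{v(q)})\psi_\sigma(q).
\]
Let $\ell_\sigma=\log(2/\sigma)$ and $\M=1+\N_{\{|k|\le1\}}$. For $|\alpha|\le4$ we have $\|\partial_w^\alpha f_w^\sigma\|^2\le C\ell_\sigma/\mu$. The factorial moments of $\M-1$ in $\psi_\sigma$ are bounded by \eqref{bk}. For $f$ supported in $|k|\le1$ and $0\le s\le4$, we also have the standard bound $\|\M^sW(f)\M^{-s}\|\le C(1+\|f\|)^{2s}$. Hence
\begin{equation}\label{mom}
\|\M^4\psi_\sigma(q)\|+\|\M^4\phi_\sigma(q)\|\le C\ell_\sigma^C .
\end{equation}

\begin{proposition}\label{prop:IR}
There are unit vectors $\phi(q)\in\F$, defined for almost every $q\in B$, such that for $\sigma\le\frac12$ and $k\in\R^3$
\[
\|\phi_\sigma-\phi\|_{L^2(B;\F)}\lesssim\sigma^{1/6},\qquad\|\phi(\cdot-k)-\phi\|_{L^2(B_k;\F)}\lesssim|k|^{1/6},
\]
where $B_k=B\cap(B+k)$.
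\end{proposition}

\subsection{Averaged regularity of the energy}
For $\sigma\ge0$ consider the Taylor remainder
\[
\Delta_\sigma(q,k)=E_\sigma(q)-\mu v_\sigma(q)\cdot k+k^2-E_\sigma(q-k).
\]
By Lemma \ref{lem:E}, it is convex in $k$ and satisfies $0\le\Delta_\sigma(q,k)\le4|q||k|+k^2$.

\begin{lemma}\label{lem:avg}
For $0\le\sigma\le\frac12$ and $k\in\R^3$,
\[
\int_B\Delta_\sigma(q,k)\,\dd q\lesssim k^2,\qquad\int_B|v_\sigma-v|^2\dd q\lesssim\sigma^{1/2},\qquad\int_{B_k}|v(q-k)-v(q)|^2\dd q\lesssim|k|^{1/2}.
\]
\end{lemma}

\begin{proof}
For $|k|\ge1$, the first and third bounds are trivial, so let $|k|\le1$. The function $G(q)=q^2-E_\sigma(q)+E_\sigma(0)$ is convex, and $0\le G(q)\le q^2$ by \eqref{E0}. We have
\[
\Delta_\sigma(q,k)\le\Delta_\sigma(q,k)+\Delta_\sigma(q,-k)=G(q+k)+G(q-k)-2G(q).
\]
The right side is non-negative for all $q$. Integrate it against a smooth cutoff $\rho(q/\mu)\ge\1_B(q)$ and move the second difference onto the cutoff. This gives the first bound.

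For a unit vector $e$ and $0<h\le1$,
\[
\mu\,e\cdot v_\sigma(q)=h^{-1}\big(E_\sigma(q)-E_\sigma(q-he)\big)+h-h^{-1}\Delta_\sigma(q,he).
\]
Within distance $1$ of $B$, \eqref{Ediff} holds with $\delta/2$ in place of $\delta$, so $|E_\sigma-E|\le C\sigma$ there. Subtracting the identities for $\sigma$ and $0$ gives $\int_B|v_\sigma-v|\lesssim\sigma/h+h$. In the same way, \eqref{Lip} gives $\int_{B_k}|v(\cdot-k)-v|\lesssim|k|/h+h$. Choose $h=\sigma^{1/2}$ and $h=|k|^{1/2}$ respectively, and use $|v_\sigma|\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:IR}}
Take $\theta=\frac12$ in \eqref{conv}. Bound the first term by \eqref{gap} and the second by $\frac12E_\sigma(q-2k)$. For $q\in B$ and all $k$, this gives on $\F_\sigma$
\begin{equation}\label{key}
H_\sigma(q-k)\ge E_\sigma(q)-\mu v_\sigma(q)\cdot k+k^2+\tfrac14\delta\mu\sigma\,Q_\sigma(q)-\tfrac12\Delta_\sigma(q,2k).
\end{equation}

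\textit{Step 1: Change of the cutoff.} Let $\sigma\le\frac12$ and $S=\{\sigma/2<|k|\le\sigma\}$. On $\F_{\sigma/2}=\F_\sigma\otimes\F_S$,
\[
H_{\sigma/2}(q)=H_\sigma(q-P_S)+\mu v_\sigma\cdot P_S+K,\qquad K=T_S-\mu v_\sigma\cdot P_S+\mu^{1/2}\Phi(V\1_S).
\]
The operator $K$ on $\F_S$ is diagonalized by $W(f_{v_\sigma}\1_S)$. Its ground state is $\eta=W(f_{v_\sigma}\1_S)\Omega$, its gap is at least $\delta\mu\sigma/2$, and we call its ground state energy $e$.

By the Hellmann--Feynman formula, $\langle\psi_\sigma,H_\sigma(q-k)\psi_\sigma\rangle=E_\sigma(q)-\mu v_\sigma\cdot k+k^2$. The trial state $\psi_\sigma\otimes\eta$ therefore gives
\[
E_{\sigma/2}(q)\le E_\sigma(q)+e+\|P_S\eta\|^2\le E_\sigma(q)+e+C\sigma^2 .
\]
On the other hand, \eqref{key} with $k=P_S$ and the gap of $K$ give
\[
H_{\sigma/2}(q)\ge E_\sigma(q)+e+\tfrac14\delta\mu\sigma\big(1-|\psi_\sigma\otimes\eta\rangle\langle\psi_\sigma\otimes\eta|\big)-\tfrac12\Delta_\sigma(q,2P_S).
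\]
Take the expectation in $\psi_{\sigma/2}$. Since $f_{v_\sigma}\le0$, the vector $\psi_\sigma\otimes\eta$ lies in the cone, and \eqref{cone} yields
\begin{equation}\label{step}
\sigma\|\psi_{\sigma/2}-\psi_\sigma\otimes\eta\|^2\le C\sigma^2+C\langle\psi_{\sigma/2},\Delta_\sigma(q,2P_S)\psi_{\sigma/2}\rangle .
\end{equation}

Let $r=\sigma^{2/3}$. We use convexity for $|k|\le r$ and the pointwise bound on $\Delta_\sigma$ for $|k|>r$. For all $k$ this gives
\[
\Delta_\sigma(q,2k)\le\sum_{\nu\in\{\pm1\}^3}\Delta_\sigma(q,2r\nu)+\frac{8\mu k^2}r .
\]
By \eqref{bk}, $\|P_S\psi_{\sigma/2}\|\le\sigma\|\N_S\psi_{\sigma/2}\|\le C\sigma$. By Lemma \ref{lem:avg}, the integral of \eqref{step} over $B$ is thus $\lesssim r^2+\sigma^2/r\lesssim\sigma^{4/3}$.

Weyl operators with real arguments commute, and $\|\eta-W(f_v\1_S)\Omega\|\le C|v_\sigma-v|$. Therefore
\[
\|\phi_{\sigma/2}-\phi_\sigma\|_{L^2(B;\F)}=\|\psi_{\sigma/2}-\psi_\sigma\otimes W(f_v\1_S)\Omega\|_{L^2(B;\F)}\lesssim\sigma^{1/6}+\sigma^{1/4}.
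\]
Summing over the scales gives the limit $\phi$ and the first estimate.

\smallskip
\textit{Step 2: Change of the momentum.} We may assume $0<|k|\le\frac14$. Choose $\sigma\in[|k|,2|k|)$ and let $q\in B_k$. Take the expectation of \eqref{key} in $\psi_\sigma(q-k)$. Using $\Delta_\sigma(q,k)\ge0$ and \eqref{cone}, we find
\[
\sigma\|\psi_\sigma(q-k)-\psi_\sigma(q)\|^2\le C\Delta_\sigma(q,2k).
\]
By \eqref{mom}, changing the Weyl operator in $\phi_\sigma$ from $v(q)$ to $v(q-k)$ costs at most $C\ell_\sigma^C|v(q-k)-v(q)|$. Lemma \ref{lem:avg} then gives
\[
\|\phi_\sigma(\cdot-k)-\phi_\sigma\|_{L^2(B_k;\F)}\lesssim|k|\sigma^{-1/2}+\ell_\sigma^C|k|^{1/4}\lesssim|k|^{1/6}.
\]
Together with Step 1, this proves the second estimate.\qed

\section{Effective dynamics for all times}\label{sec:all}

In this section we prove Theorem \ref{thm:all} and Corollary \ref{cor:decay}. Corollary \ref{cor:rates} covers times up to any power of $\mu L$, so polynomial losses in the large-time estimates are harmless. Accordingly, $a\lesssim b$ now means $a\le C(\mu L)^Cb$.

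We begin with two reductions. First, time reversal, which is complex conjugation combined with $k\mapsto-k$, commutes with $H$ and maps $F_{t,x}$ to $F_{-t,x}$. So we may assume $t\ge0$.

Second, let $\rho(q/\mu)$ be a smooth cutoff with values in $[0,1]$, supported in $B$ and equal to $1$ for $|q|\le\ve\mu$. Replace $\vp$ by $\rho(p/\mu)\1(|X|\le L)\vp$. This changes $\vp$ by at most $\|\1(|X|>L)\vp\|$ in norm, which accounts for the last term in \eqref{main2} and in Corollary \ref{cor:decay}. We may therefore assume
\begin{equation}\label{red}
\|\vp\|\le1,\qquad\operatorname{supp}\hat\vp\subset B,\qquad|\hat\vp|+|\nabla\hat\vp|\lesssim1 .
\end{equation}
We write $\vp_t=e^{-itE(p)}\vp$ and $\xi_t^\sigma(q)=e^{-itE(q)}\hat\vp(q)\phi_\sigma(q)$.

\subsection{Replacing the velocity by $x/t$}
A \textit{symbol} is a family $a(w,x)$ of operators on $\F$ that vanishes for $|w|\ge1-\frac\delta2$, is strongly $C^4$ in $w$ on $D(\M^2)$, and satisfies
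\[
\n a\n:=\max_{|\alpha|\le4}\ \sup_{w,x}\|\partial_w^\alpha a(w,x)\M^{-2}\|<\infty .
\]
For $\xi$ supported in $B$ we define
\[
(\Op(a)\xi)(x)=(2\pi)^{-3/2}\int a(v(q),x)\,e^{i(q-P)\cdot x}\xi(q)\,\dd q .
\]

\begin{lemma}\label{lem:Op}
We have $\|\Op(a)\xi\|\le C\n a\n\,\|\M^2\xi\|$. If $t\ge2$ and $\sigma\le1/t$, then
\begin{equation}\label{Op}
\big\|\Op(a)\xi_t^\sigma-a(X/\mu t,X)J\xi_t^\sigma\big\|\lesssim\n a\n\,\ell_\sigma^C\,t^{-1/12}.
\end{equation}
If $\phi_\sigma$ is replaced by $\Omega$, the same bound holds without $\ell_\sigma^C$.
\end{lemma}

\begin{proof}
Write $a(w,x)=\int e^{i\zeta\cdot w}\hat a(\zeta,x)\,\dd\zeta$, where $\|\hat a(\zeta,x)\M^{-2}\|\le C\n a\n(1+|\zeta|)^{-4}$. Then
\[
\Op(a)\xi=\int\hat a(\zeta,X)\,J(e^{i\zeta\cdot v}\xi)\,\dd\zeta .
\]
The first bound follows because $J$ is unitary and commutes with $\M$.

Put $y=\zeta/(\mu t)$. Since $e^{iy\cdot X}J\xi=J(\xi(\cdot-y))$, the vector in \eqref{Op} equals
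\[
\int\hat a(\zeta,X)\,JD_\zeta\,\dd\zeta,\qquad D_\zeta=e^{i\zeta\cdot v}\xi_t^\sigma-\xi_t^\sigma(\cdot-y).
\]
The phases of the two terms in $D_\zeta$ differ by
\[
t\big(E(q-y)-E(q)+\mu v(q)\cdot y\big)=t\big(y^2-\Delta_0(q,y)\big).
\]
We use $|e^{is}-1|^2\le2|s|$ and Lemma \ref{lem:avg} for the phases. For the amplitude $\hat\vp\phi_\sigma$ we use \eqref{red} and Proposition \ref{prop:IR}. This gives
\[
\|D_\zeta\|\lesssim t^{1/2}|y|+(|y|+\sigma)^{1/6}\lesssim(1+|\zeta|)\,t^{-1/6}.
\]
By \eqref{mom},
\[
\|\M^2D_\zeta\|\le\|D_\zeta\|^{1/2}\|\M^4D_\zeta\|^{1/2}\lesssim\ell_\sigma^C(1+|\zeta|)^{1/2}t^{-1/12}.
\]
Integration in $\zeta$ proves \eqref{Op}. The proof for $\Omega$ is the same.
\end{proof}

\subsection{An approximate solution for large times}
Fix a smooth function $\vartheta$ with values in $[0,1]$, equal to $1$ for $|w|\le1-\delta$ and supported in $|w|<1-\frac\delta2$. For $\sigma\ge0$ let
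\begin{equation}\label{at}
a_t^\sigma(w,x)=\vartheta(w)\,e^{i\gamma}\,W\big((e^{-ik\cdot x}-e^{-i\mu|k|t})f_w^\sigma\big),\qquad\gamma=\int|f_w^\sigma|^2\sin(\mu|k|t-k\cdot x)\,\dd k .
\end{equation}
This is well defined also for $\sigma=0$, and we set
\[
\Xi(t)=a_t^0(X/\mu t,X)\,J\big(e^{-itE}\hat\vp\,\phi\big).
\]

\begin{proposition}\label{prop:Cook}
If $t_0\ge2$ is a power of $2$ and $t\ge t_0$, then
\[
\|e^{itH}\Xi(t)-e^{it_0H}\Xi(t_0)\|\lesssim t_0^{-1/13}.
\]
\end{proposition}

\begin{proof}
By summing over dyadic intervals, it suffices to treat $t\in[t_0,2t_0]$. Fix $\sigma=t_0^{-2}$ and let $\Theta(t)=\Op(a_t^\sigma)\xi_t^\sigma$. The Weyl relations give
\[
a_t^\sigma(w,x)=\vartheta(w)\,W(-e^{-i\mu|k|t}f_w^\sigma)\,W(e^{-ik\cdot x}f_w^\sigma).
\]
Each derivative in $w$ produces at most one field operator, which is bounded by $C\ell_\sigma^{1/2}\M^{1/2}$. Hence $\n a_t^\sigma\n\le C\ell_\sigma^C$.

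\smallskip
\textit{Step 1: $\Theta$ is close to $\Xi$.} By \eqref{Op}, we can replace $\Theta(t)$ by $a_t^\sigma(X/\mu t,X)J\xi_t^\sigma$. On the support of $\vartheta(x/\mu t)$ we have $|x|\le\mu t$. There, the modes $|k|\le\sigma$ contribute $\lesssim t\sigma$ both to $\gamma$ and to the norm of the argument of $W$ in \eqref{at}. These modes are empty in $J\xi_t^\sigma$, so replacing $a_t^\sigma$ by $a_t^0$ costs $\lesssim t\sigma$. Finally $\|a_t^0\|\le1$, so by Proposition \ref{prop:IR} replacing $\phi_\sigma$ by $\phi$ costs $\lesssim\sigma^{1/6}$. Altogether,
\begin{equation}\label{ThXi}
\|\Theta(t)-\Xi(t)\|\lesssim t_0^{-1/13}.
\end{equation}

\textit{Step 2: The equation for $\Theta$.} Put $h_{t,w}=-e^{-i\mu|k|t}f_w^\sigma$. Since $W(e^{-ik\cdot x}f)e^{-iP\cdot x}=e^{-iP\cdot x}W(f)$,
\[
\Theta(t)(x)=(2\pi)^{-3/2}\int\hat\vp(q)\,e^{-itE(q)}\,W(h_{t,v(q)})\,e^{i(q-P)\cdot x}\psi_\sigma(q)\,\dd q .
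\]
The operator $W(h_{t,w})=e^{-itT}W(h_{0,w})e^{itT}$ does not depend on $x$. Therefore
\[
(i\partial_t-H)W(h_{t,w})=W(h_{t,w})\big(i\partial_t-H-Y_t(w,X)\big),
\]
with the scalar function $Y_t(w,x)=2\mu^{1/2}\operatorname{Re}\langle e^{-ik\cdot x}V,h_{t,w}\rangle$. Using also $He^{i(q-P)\cdot x}=e^{i(q-P)\cdot x}H(q)$, we obtain
\begin{equation}\label{eqTheta}
(i\partial_t-H)\Theta(t)=-\Op(Y_ta_t^\sigma)\xi_t^\sigma+\Op(a_t^\sigma)r_t,
\end{equation}
where $r_t=\big(E-E_\sigma-\mu^{1/2}b^*(V-V_\sigma)\big)\xi_t^\sigma$.

For each $q$ this calculation holds pointwise in $x$, because $\psi_\sigma(q)\in D(P^2)\cap D(T)$. So \eqref{eqTheta} holds when tested against the core $C_c^\infty(\R^3)\otimes D(T)$ of $H$. This weak form suffices for Duhamel's formula, since $\Theta$ and the right side of \eqref{eqTheta} are bounded in $\HH$ on $[t_0,2t_0]$.

\smallskip
\textit{Step 3: The error terms.} By \eqref{Ediff}, \eqref{mom} and $\|V-V_\sigma\|\le C\sigma$, we have $\|\M^2r_t\|\lesssim\sigma\ell_\sigma^C$. So the last term of \eqref{eqTheta} has norm $\lesssim\sigma\ell_\sigma^C$.

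Let $\hat\chi(s)=\int_\R\chi(r)e^{irs}\dd r$, which is a Schwartz function. In polar coordinates, since $\chi$ is even,
\begin{align*}
Y_t(w,x)&=2\int_{\mathbb S^2}\frac{\dd\theta}{1-w\cdot\theta}\int_\sigma^\infty\chi(r)\cos\big(r(\mu t-\theta\cdot x)\big)\dd r\\
&=\int_{\mathbb S^2}\frac{\hat\chi(\mu t-\theta\cdot x)}{1-w\cdot\theta}\,\dd\theta+O(\sigma).
\end{align*}
The derivatives in $w$ of the remainder are also $O(\sigma)$. The integral $\int_{\mathbb S^2}|\hat\chi(\mu t-\theta\cdot x)|\,\dd\theta$ is at most $C(\mu t)^{-2}$ if $|x|\le(1-\frac\delta2)\mu t$, and at most $C/|x|$ for all $x$. Hence
\[
\n Y_ta_t^\sigma\n\le C\ell_\sigma^C\,t^{-1},\qquad\sup_x\|(Y_ta_t^\sigma)(x/\mu t,x)\|\le Ct^{-2}.
\]
By \eqref{Op}, the first term on the right of \eqref{eqTheta} has norm $\lesssim\ell_\sigma^Ct^{-13/12}$. Duhamel's formula now gives $\|e^{itH}\Theta(t)-e^{it_0H}\Theta(t_0)\|\lesssim t_0^{-1/13}$. Together with \eqref{ThXi}, this finishes the proof.
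\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
Let $t_0$ be a power of $2$ in $[(\mu L)^K,2(\mu L)^K]$. We choose the constant $K$ so large that each of the finitely many quantities below that are $\lesssim t_0^{-1/13}$ is at most $1/\mu$. Put
\[
\epsilon=\big(\log(\mu L)/\mu\big)^{1/2}.
\]
We may assume that $\epsilon$ is smaller than a constant, since otherwise there is nothing to prove. For $w=x/\mu t$ with $|w|<1-\frac\delta2$,
\begin{equation}\label{Fnorm}
\begin{split}
\|F_{t,x}\|^2&=\frac2\mu\int_{\mathbb S^2}\frac{\dd\theta}{(1-w\cdot\theta)^2}\int_0^1\frac{1-\cos(r\mu t(1-w\cdot\theta))}r\,\dd r\\
&=\frac{8\pi\log(1+\mu t)}{\mu(1-w^2)}+O(\mu^{-1}).
\end{split}
\end{equation}

\textit{Times $t\le t_0$.} By \eqref{Fnorm}, $\|\rad(t)-\vp_t\otimes\Omega\|\le\sup_x\|F_{t,x}\|\le C\epsilon$. Corollary \ref{cor:rates}(ii), with $\ve+\frac\delta2$ in place of $\ve$, gives $\|\Psi(t)-\vp_t\otimes\Omega\|\le C\epsilon$. Hence
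\begin{equation}\label{short}
\|\Psi(t)-\rad(t)\|\le C\epsilon\qquad(0\le t\le t_0).
\end{equation}

\textit{Times $t\ge t_0$.} We claim that
\begin{equation}\label{XiRad}
\|\Xi(t)-\rad(t)\|\le C\epsilon\qquad(t\ge t_0).
\end{equation}
We pass from $\Xi$ to $\rad$ in four steps.
\begin{enumerate}[leftmargin=*]
\item Replace $\phi$ by $\Omega$. Let $\sigma=1/t_0$. Proposition \ref{prop:IR} gives $\|\hat\vp(\phi-\phi_\sigma)\|\le1/\mu$. Lemma \ref{lem:gs} gives
\[
\|\phi_\sigma(q)-\Omega\|\le\|\psi_\sigma(q)-\Omega\|+\|f^\sigma_{v(q)}\|\le C\epsilon .
\]
After this step the vector is $\vartheta(x/\mu t)\,e^{i\gamma}\vp_t(x)\,W(\chi F_{t,x})\Omega$.
\item Drop the phase. The integral $\int_0^1\chi(r)^2\sin(rs)\,\dd r/r$ is bounded uniformly in $s$, so $|\gamma|\le C/\mu$.
\item Drop $\chi$. Since $\langle\chi F_{t,x},F_{t,x}\rangle$ is real, this costs at most $\sup_x\|(1-\chi)F_{t,x}\|\le C\mu^{-1/2}$.
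\item Drop $\vartheta$. We have $\vartheta(v(q))=1$ on $B$, so Lemma \ref{lem:Op} with $a=\vartheta$ gives
\begin{equation}\label{prop}
\|(1-\vartheta(X/\mu t))\vp_t\|\le1/\mu .
\end{equation}
\end{enumerate}
This proves \eqref{XiRad}. Since $e^{itH}\Psi(t)$ is constant, Proposition \ref{prop:Cook} gives for $t\ge t_0$
\[
\|\Psi(t)-\Xi(t)\|\le\|\Psi(t_0)-\Xi(t_0)\|+1/\mu\le C\epsilon,
\]
where the last step uses \eqref{short} and \eqref{XiRad} at time $t_0$. Another application of \eqref{XiRad} completes the proof.\qed

\begin{proof}[Proof of Corollary \ref{cor:decay}]
We keep the reductions and the notation above. For $t\le t_0$, both norms in the statement equal $\|\vp\|+O(\epsilon)$. Let $t\ge t_0$, and put
\[
a(w)=\vartheta(w)\exp\Big(-\frac\lambda{1-w^2}\Big),\qquad\lambda=\frac{4\pi}\mu\log(1+\mu t).
\]
The derivatives of $a$ up to order four are bounded uniformly in $\lambda\ge0$. Recall that $\langle\Omega,W(F)\Omega\rangle=e^{-\|F\|^2/2}$. By \eqref{Fnorm}, \eqref{prop} and Lemma \ref{lem:Op},
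\[
\|\PP\rad(t)\|=\|a(X/\mu t)\vp_t\|+O(\mu^{-1})=\|a(v)\hat\vp\|+O(\mu^{-1}).
\]
By Lemma \ref{lem:UV}, we may replace $v(q)$ by $2q/\mu$ at the cost of $O(\mu^{-1/2})$. On $B$ we have $a(2q/\mu)=(1+\mu t)^{-4\pi\mu/(\mu^2-4q^2)}$. Since $\|\Psi(t)-\rad(t)\|\le C\epsilon$, the estimate follows. For the last assertion, take $L=\mu$ and use dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCFFS} V. Bach, T. Chen, J. Faupin, J. Fr\"ohlich and I. M. Sigal, Effective dynamics of an electron coupled to an external potential in non-relativistic QED, Ann. Henri Poincar\'e 14 (2013).

\bibitem{BDP} S. Bachmann, D.-A. Deckert and A. Pizzo, The mass shell of the Nelson model without cut-offs, arXiv:1104.3271.

\bibitem{BDG} V. Beaud, W. Dybalski and G. M. Graf, Infraparticle states in the massless Nelson model -- revisited, arXiv:2105.05723.

\bibitem{BN} F. Bloch and A. Nordsieck, Note on the radiation field of the electron, Phys. Rev. 52 (1937).

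\bibitem{Ca} J. T. Cannon, Quantum field theoretic properties of a model of Nelson: domain and eigenvector stability for perturbed linear operators, J. Funct. Anal. 8 (1971).

\bibitem{CM1} E. C\'ardenas and D. Mitrouskas, Radiative corrections to the dynamics of a tracer particle coupled to a Bose scalar field, Ann. Henri Poincar\'e (2025). Statements are cited from arXiv:2405.05251.

\bibitem{CM2} E. C\'ardenas and D. Mitrouskas, The renormalized Nelson model in the weak coupling limit, arXiv:2412.01670.

\bibitem{DH} T. N. Dam and B. Hinrichs, Absence of ground states in the renormalized massless translation-invariant Nelson model, arXiv:1909.07661.

\bibitem{Da} E. B. Davies, Particle-boson interactions and the weak coupling limit, J. Math. Phys. 20 (1979).

\bibitem{Fr} J. Fr\"ohlich, On the infrared problem in a model of scalar electrons and massless, scalar bosons, Ann. Inst. H. Poincar\'e A 19 (1973).

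\bibitem{Gr} L. Gross, Existence and uniqueness of physical ground states, J. Funct. Anal. 10 (1972).

\bibitem{HHS} D. Hasler, B. Hinrichs and O. Siebert, Non-Fock ground states in the translation-invariant Nelson model revisited non-perturbatively, arXiv:2302.06998.

\bibitem{HS} D. Hasler and O. Siebert, Ground states for infrared renormalized translation-invariant non-relativistic QED, arXiv:2207.09559.

\bibitem{Hi} F. Hiroshima, Weak coupling limit and removing an ultraviolet cutoff for a Hamiltonian of particles interacting with a quantized scalar field, J. Math. Phys. 40 (1999).

\bibitem{LMS} M. Loss, T. Miyao and H. Spohn, Lowest energy states in nonrelativistic QED: atoms and ions in motion, J. Funct. Anal. 243 (2007).

\bibitem{Ne} E. Nelson, Interaction of nonrelativistic particles with a quantized scalar field, J. Math. Phys. 5 (1964).

\bibitem{Pi1} A. Pizzo, One-particle (improper) states in Nelson's massless model, Ann. Henri Poincar\'e 4 (2003).

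\bibitem{Pi2} A. Pizzo, Scattering of an infraparticle: the one particle sector in Nelson's massless model, Ann. Henri Poincar\'e 6 (2005).

\bibitem{TS} S. Teufel and H. Spohn, Semiclassical motion of dressed electrons, Rev. Math. Phys. 14 (2002).

\bibitem{Ya} D. R. Yafaev, Wave operators for the Schr\"odinger equation, Theoret. Math. Phys. 45 (1980).

\end{thebibliography}

\end{document}
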